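\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\D}{{\mathrm D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\begin{document}
\title{Exact preservation of cubic Hamiltonians by\\ Kahan--Hirota--Kimura maps: criteria and classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, in every dimension, when the Kahan--Hirota--Kimura (KHK) maps of a vector field $X$ with cubic Hamiltonian $H$ preserve $H$. The function $H$ is a first integral of the maps if and only if $\D^3H(X,X,X)=0$, and it equals the modified Hamiltonian if and only if $\D^2H(X,X)=0$. In the second case the maps are polynomially conjugate to the exact flow. We classify both classes completely in $\R^2$, $\R^4$ and $\R^6$. For the second class, we show that $X$ being a Lie symmetry is equivalent to symplecticity up to dimension six, and in no higher dimension.
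\end{abstract}

\section{Introduction}\label{s:intro}

The discretization of Kahan \cite{KL97} and of Hirota and Kimura \cite{HK00} assigns to a quadratic differential system $\dot\x=X(\x)$ and a step size $h$ the birational map
\begin{equation}\label{e:phi}
\Phi_h(\x)=\x+h\Big(I-\frac h2\D X(\x)\Big)^{-1}X(\x),
\end{equation}
called its KHK map. These maps often inherit the first integrals of the field, although usually in a deformed version that depends on $h$. See \cite{PPS11} for a survey and \cite{GS26,MP26} for recent work. For Hamiltonian fields the deformation is explicit.

\begin{theorem}[Celledoni, McLachlan, Owren, Quispel, \cite{CMOQ}]\label{t:cmoq}
Let $X=K\nabla H$, with $K$ a constant skew-symmetric matrix and $H$ a polynomial of degree at most three. Then
\begin{equation}\label{e:mod}
\widetilde H(\x)=H(\x)+\frac h3\nabla H(\x)^T\Big(I-\frac h2\D X(\x)\Big)^{-1}X(\x)
\end{equation}
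is a first integral of $\Phi_h$.
\end{theorem}

We say that $H$ is \emph{unmodified} if $\widetilde H=H$ for all $h$, and that it is \emph{conserved} if $H\circ\Phi_h=H$ for all $h$. By Theorem \ref{t:cmoq}, the first property implies the second.

Ma\~nosa and Pantazi \cite{MP25} posed the problem of finding the Hamiltonians that are preserved exactly, and studied the equation $\widetilde H=H$ by computer algebra. They solved it in $\R^2$. In $\R^4$ they found $54$ families of solutions, leaving open whether there are others, and they checked that in each family $\Phi_h$ is symplectic and has $X$ as a Lie symmetry. In $\R^6$ they arrived at a system of $7183$ equations, which remained unsolved, and they gave particular solutions for which $X$ is not a Lie symmetry. We know of no later progress on this problem. The two properties above are presented as equivalent in \cite{MP25}, but the conserved class is strictly larger (see Example B), so we treat both.

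Our main results are the following.
\begin{itemize}
\item In any dimension, each property is equivalent to one polynomial identity that does not involve $h$ (Theorem \ref{t:crit}).
\item If $H$ is unmodified, then $\Phi_h$ is a polynomial automorphism, conjugate to the exact flow by an explicit polynomial automorphism that preserves $H$ (Theorem \ref{t:struct}).
\item The unmodified Hamiltonians have two normal forms in $\R^4$, where $\Phi_h$ is always the exact flow, and four normal forms in $\R^6$. The conserved Hamiltonians in these dimensions are also completely classified (Theorems \ref{t:r4} and \ref{t:r6}).
\item For unmodified Hamiltonians, the equivalence between the Lie symmetry property and symplecticity, proved in \cite{MP25} for planar maps, holds up to dimension six and fails from dimension eight on (Theorem \ref{t:sympl}).
\end{itemize}
The first two results are in Section \ref{s:any}, the classification is in Sections \ref{s:r4} and \ref{s:r6}, and symplecticity is discussed in Section \ref{s:sympl}. One technical lemma is proved in the Appendix. No proof depends on machine computation.

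\section{Preliminaries and some definitions}\label{s:pre}

We work in $\R^{2n}$ with $\omega=\sum dq_i\wedge dp_i$. The field $X_F$ of a function $F$ is given by $\dot q_i=F_{p_i}$, $\dot p_i=-F_{q_i}$, and $\{G,F\}=\D G(X_F)$. The opposite sign, used in \cite{MP25}, only changes $h$ into $-h$. Throughout, $H$ is a real polynomial of degree at most three, $C$ is its homogeneous cubic part, and $\varphi_t$ is the flow of $X=X_H$. The constructions \eqref{e:phi} and \eqref{e:mod} commute with affine symplectic changes of coordinates. A field $Y$ is a \emph{Lie symmetry} of a map $\Phi$ if $Y\circ\Phi=\D\Phi\,Y$.

Set
$$
A=\D X,\qquad u\cdot v=B_uv=\D^2X(u,v),\qquad T=\D^3H .
$$
The product $u\cdot v$ is commutative, and neither it nor $T$ depends on $\x$. We have $C(u)=T(u,u,u)/6$ and
\begin{gather}
\D H(u)=\omega(X,u),\quad \D^2H(u,v)=\omega(Au,v)=-\omega(u,Av),\quad T(u,v,w)=\omega(u\cdot v,w),\label{e:forms}\\
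X(\x+u)=X(\x)+A(\x)u+\tfrac12u\cdot u,\qquad A(\x+u)=A(\x)+B_u.\label{e:taylor}
\end{gather}

The next lemma is a version for cubics of an identity of Gordan and Noether \cite{GN}.

\begin{lemma}\label{l:ker}
If $Z$ is a polynomial vector field with $AZ=0$, then
$$
B_Z=-A\,\D Z,\qquad Z\cdot Z=0,\qquad B_Z\,\D Z=0.
$$
\end{lemma}
\begin{proof}
The first identity is the derivative of $AZ=0$. It gives
$\omega(Z\cdot Z,u)=\omega(Z\cdot u,Z)=\omega(\D Z\,u,AZ)=0$ for all $u$, which is the second. The third is the derivative of the second.
\end{proof}

A \emph{linear integral} of $X$ is a nonzero linear form $\lambda$ with $\lambda(X)\equiv0$. By \eqref{e:forms}, the form $\omega(\,\cdot\,,e)$ with $e\ne0$ is a linear integral if and only if the directional derivative $\partial_eH$ vanishes identically.

Suppose that $H$ does not depend on $p_{k+1},\dots,p_n$, where $0\le k\le n$. Put
$$
z=(q_1,p_1,\dots,q_k,p_k),\qquad c=(q_{k+1},\dots,q_n),\qquad H_c(z)=H(z,c),
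$$
and let $X_c$ be the field of $H_c$ in $\R^{2k}$. The $c$-components of $X$ vanish, so
\begin{equation}\label{e:red}
\D^2H(X,X)=\D^2H_c(X_c,X_c),\qquad \D^3H(X,X,X)=\D^3H_c(X_c,X_c,X_c).
\end{equation}
We call linear symplectic coordinates \emph{adapted} if they make $k$ as small as possible, and we call this $k$ the \emph{index} of $H$. In adapted coordinates the fields $X_c$ have no common linear integral, since such an integral could be taken as $q_k$.

We call $H$ \emph{fibrewise quadratic} if, for some $k$ and some linear symplectic coordinates as above, every $H_c$ has degree at most two. We then write
\begin{equation}\label{e:fq}
H_c(z)=Q_c(z)+\nu_c(z)+g(c),
\end{equation}
where $Q_c$ is a quadratic form in $z$ of degree at most one in $c$, and $\nu_c$ is a linear form in $z$ of degree at most two in $c$. In this case
\begin{equation}\label{e:fq2}
\D^2H(X,X)=2Q_c(X_c),\qquad \D^3H(X,X,X)=0.
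\end{equation}

\section{Systems with any number of degrees of freedom}\label{s:any}

The first main result of this section characterizes the two classes.

\begin{theorem}\label{t:crit}
For every $n\geq1$ the following statements hold:
\begin{enumerate}[(a)]
\item $H$ is conserved if and only if $\D^3H(X,X,X)\equiv0$, that is, $C\circ X\equiv0$.
\item $H$ is unmodified if and only if $\D^2H(X,X)\equiv0$.
\end{enumerate}
\end{theorem}

In \cite{MP25}, the equation $\widetilde H=H$ is expanded into identities $\Lambda_0=\Lambda_2=\dots=0$, one for each degree of freedom. Statement (b) says that the one of lowest order in $h$ implies all the others.

To describe the dynamics we use the six polynomial vector fields
$$
E_1=X,\quad E_2=AE_1,\quad E_3=AE_2,\quad E_4=E_1\cdot E_2,\quad E_5=AE_4,\quad E_6=AE_5 .
$$

\begin{theorem}\label{t:struct}
Let $H$ be unmodified. Then:
\begin{enumerate}[(a)]
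\item The matrix $\D X(\x)$ is nilpotent for every $\x$, and
$$\Phi_h(\x)=\x+hE_1+\frac{h^2}2E_2+\frac{h^3}4E_3.$$
\item The flow is polynomial:
$$
\varphi_t(\x)=\x+tE_1+\frac{t^2}2E_2+\frac{t^3}2E_3+\frac{t^4}8E_4-\frac{t^5}8E_5+\frac{t^6}{16}E_6 .
$$
\item The map
$$\Theta_h(\x)=\x-\frac{h^2}8E_2+\frac{11h^4}{384}E_4$$
has a polynomial inverse, and it satisfies $H\circ\Theta_h=H$ and $\Phi_h=\Theta_h\circ\varphi_h\circ\Theta_h^{-1}$.
\item All the iterates of $\Phi_h$ are polynomial maps of degree at most seven. In particular, the algebraic entropy \cite{BV} of $\Phi_h$ is zero.
\end{enumerate}
\end{theorem}

Bounded degree growth was suggested, for one example in $\R^6$, in \cite[Section 5]{MP25}. Statement (d) proves it for the whole class. Conjugating a method by a series of elementary differentials is a standard technique \cite{HLW}. For general quadratic fields it cannot raise the order of the KHK method above two \cite[Proposition 2]{CMOQ}, whereas here a finite series makes the method exact.

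\begin{remark}
Theorems \ref{t:crit} and \ref{t:struct} also hold for $X=K\nabla H$ with $K$ constant, skew-symmetric and degenerate, and so in odd dimensions. Indeed, the symplectic leaves are the affine subspaces parallel to $\im K$, and $X$, $E_i$, $\Phi_h$ and $\widetilde H$ restrict to the corresponding objects on each leaf. All the identities can therefore be checked leaf by leaf. Nilpotency follows because $\im \D X\subseteq\im K$.
\end{remark}

Both Theorem \ref{t:crit}(b) and Theorem \ref{t:struct} rest on the fact that the span of the $E_i$ is closed under $A$ and under the product. A dot over a field denotes its derivative along $X$.

\begin{lemma}\label{l:table}
Assume that $\D^2H(X,X)\equiv0$. Then $AE_3=AE_6=0$,
\begin{equation}\label{e:table}
\begin{aligned}
E_1\cdot E_1&=2E_3, & E_1\cdot E_2&=E_4, & E_1\cdot E_3&=-E_5,\\
E_2\cdot E_2&=-2E_5,\quad & E_1\cdot E_4&=2E_6,\quad & E_2\cdot E_3&=E_6,
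\end{aligned}
\end{equation}
and $E_i\cdot E_j=0$ for $i+j\ge6$. Moreover,
\begin{equation}\label{e:dots}
\dot E_1=E_2,\quad \dot E_2=3E_3,\quad \dot E_3=E_4,\quad \dot E_4=-5E_5,\quad \dot E_5=-3E_6,\quad \dot E_6=0,
\end{equation}
and $\omega(E_1,E_j)=0$ for all $j$.
\end{lemma}

\begin{proof}
The derivative of the hypothesis in a direction $u$ is
$$0=T(X,X,u)+2\omega(AX,Au)=\omega(X\cdot X-2A^2X,u).$$
Hence $E_1\cdot E_1=2E_3$. Writing $B=B_{E_1}$, we get
\begin{equation}\label{e:DE}
\D E_1=A,\qquad \D E_2=B+A^2,\qquad \D E_3=BA .
\end{equation}
From $E_3=AE_2$ we also have $\D E_3=B_{E_2}+A\,\D E_2$. Therefore
\begin{equation}\label{e:B2}
B_{E_2}=BA-AB-A^3 .
\end{equation}
Applied to $E_1$, this reads $E_4=E_4-3AE_3$, so $AE_3=0$. Lemma \ref{l:ker} now gives $B_{E_3}=-ABA$, whence
$$E_3\cdot E_1=-E_5,\qquad E_3\cdot E_2=E_6,\qquad E_3\cdot E_3=0.$$
Applying \eqref{e:B2} to $E_2$ gives $E_2\cdot E_2=-2E_5$.

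The first three relations in \eqref{e:dots} follow from \eqref{e:DE}. The next two follow by differentiating $E_4=E_1\cdot E_2$ and $E_5=-\frac12E_2\cdot E_2$. From $E_5=AE_4$ we also obtain $\dot E_5=E_1\cdot E_4-5E_6$, so $E_1\cdot E_4=2E_6$.

We now have three expressions for $E_6$, namely $E_2\cdot E_3$, $\frac12E_1\cdot E_4$ and $AE_5$. They give
\begin{equation}\label{e:seven}
\dot E_6=E_2\cdot E_4=\tfrac12(E_2\cdot E_4-5E_1\cdot E_5)=E_1\cdot E_5-3AE_6 .
\end{equation}
In particular $E_2\cdot E_4=-5E_1\cdot E_5$. Let $\delta$ be the derivative along $E_2$. By \eqref{e:DE},
\begin{equation}\label{e:delta}
\delta E_1=E_3,\qquad \delta E_2=E_4,\qquad \delta E_3=-E_5 .
\end{equation}
Applying $\delta$ to $E_2\cdot E_2=2E_1\cdot E_3$ yields $E_2\cdot E_4=-E_1\cdot E_5$. So both products vanish, and \eqref{e:seven} gives $\dot E_6=AE_6=0$.

The derivative of $AE_6=0$ along $X$ is $E_1\cdot E_6=0$. Differentiating repeatedly along $X$, we get $E_j\cdot E_6=0$ for all $j$. In the same way, $E_1\cdot E_5=0$ then gives $E_j\cdot E_5=0$ for all $j$, and $E_2\cdot E_4=0$ gives $E_j\cdot E_4=0$ for $j\ge2$.

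Finally, put $\omega_{ij}=\omega(E_i,E_j)$. The hypothesis is $\omega_{12}=0$. By \eqref{e:forms}, $\omega_{13}=-\omega_{22}=0$ and $\omega_{23}=-\omega(E_1,AE_3)=0$. The derivatives of these two identities along $X$ give $\omega_{14}=\omega_{24}=0$, so $\omega_{15}=-\omega_{24}=0$. Lastly, $0=\dot\omega_{15}=\omega_{25}-3\omega_{16}=-4\omega_{16}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:crit}]
(a) Write $\Phi_h(\x)=\x+hv$, and set
$$\m=\x+\tfrac h2v,\qquad \eps=\tfrac{h^2}8,\qquad P_\eps(u)=u+\eps\,u\cdot u.$$
Since $v=X+\frac h2Av$, formula \eqref{e:taylor} gives $X(\m)=P_\eps(v)$. Expanding $H$ about $\m$, we obtain
\begin{equation}\label{e:error}
H(\Phi_h(\x))-H(\x)=h\,\omega(X(\m),v)+\frac{h^3}{24}T(v,v,v)=h^3C(v).
\end{equation}
As $v\to X$ when $h\to0$, the condition $C\circ X=0$ is necessary.

Conversely, assume that $T(X,X,X)=0$, and put $S=X\cdot X$. Differentiating, $\omega(S,Au)=0$ for all $u$. Thus $AS=0$, and $S\cdot S=0$ by Lemma \ref{l:ker}. Let $\mathcal J$ be the ideal of the polynomials $F$ with $F\circ X\equiv0$. For fixed $\x$ and $u$, formula \eqref{e:taylor} gives
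$$
\lim_{s\to\infty}X\big(\x+sS(\x)+u/s\big)=X(\x)+S(\x)\cdot u .
$$
Hence every $F\in\mathcal J$ vanishes at all the points $X(\x)+S(\x)\cdot u$.

Put $G_\eps=P_\eps\circ P_{-\eps}$. We have
$$
P_{-\eps}(X)=X-\eps S,\qquad G_\eps(X)=X-2\eps^2S\cdot X .
$$
Consider the operator $\Gamma F=F\circ G_\eps$ on formal power series in $\eps$ with polynomial coefficients. By the previous paragraph, $\Gamma$ maps $\mathcal J[[\eps]]$ into itself. Since $\Gamma=\mathrm{Id}+O(\eps)$, so does $\Gamma^{-1}=\sum_{j\ge0}(\mathrm{Id}-\Gamma)^j$.

Next, $C(X-\eps S)=0$, because $T(X,X,S)=\omega(S,S)=0$ and $S\cdot S=0$. Thus, with $P_\eps^{-1}$ the formal inverse of $P_\eps$,
$$
\Gamma(C\circ P_\eps^{-1})=C\circ P_{-\eps}\in\mathcal J[[\eps]],
$$
and therefore $C\circ P_\eps^{-1}\in\mathcal J[[\eps]]$. It follows that $C(v)=(C\circ P_\eps^{-1})(X(\m))$ vanishes as a power series in $h$. It is a rational function, so it vanishes identically, and $H$ is conserved by \eqref{e:error}.

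(b) By \eqref{e:mod},
$$\widetilde H-H=\frac h3\sum_{j\ge0}\Big(\frac h2\Big)^j\omega(X,A^jX).$$
Since $\omega(X,AX)=-\D^2H(X,X)$, the condition is necessary. If it holds, all the terms vanish by Lemma \ref{l:table}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:struct}]
(a) By \eqref{e:delta} and Lemma \ref{l:table},
$$\delta\x=E_2,\qquad \delta E_2=E_4,\qquad \delta E_4=3E_6,\qquad \delta E_6=0.$$
So every polynomial is annihilated by some power of $\delta$. By \eqref{e:B2},
$$\delta\tr A^j=j\tr(A^{j-1}B_{E_2})=-j\tr A^{j+2}.$$
Hence $\tr A^j=0$ for all large $j$, and $A$ is nilpotent. The formula for $\Phi_h$ follows from \eqref{e:phi} and $AE_3=0$.

(b) This is the Taylor series of the flow, computed with \eqref{e:dots}.

(c) For $\xi\in\R^6$ let $M_\xi(\x)=\x+\sum\xi_iE_i(\x)$. By \eqref{e:taylor} and Lemma \ref{l:table},
\begin{equation}\label{e:tri}
E_i\circ M_\xi=E_i+\sum_{j>i}c_{ij}(\xi)E_j,
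\end{equation}
with coefficients independent of $\x$. Hence $M_\eta\circ M_\xi=M_\zeta$, where $\zeta_j=\xi_j+\eta_j+\sum_{i<j}\eta_ic_{ij}(\xi)$. The triangular system $\zeta=0$ can be solved for $\eta$, so the maps $M_\xi$ form a group.

By \eqref{e:tri}, the span of $E_1,\dots,E_6$ is the same at all points of the segment from $\x$ to $M_\xi(\x)$. Since $\D H(E_j)=\omega(E_1,E_j)=0$, the function $H$ is constant on that segment. This proves the first two assertions about $\Theta_h$.

Replacing $H$ by $hH$ multiplies $E_i$ by $h^i$, so it suffices to prove the conjugacy for $h=1$. Let $\sigma=-1/8$, $\tau=11/384$ and $\y=\Theta_1(\x)=\x+\sigma E_2+\tau E_4$. With the right-hand sides evaluated at $\x$, Lemma \ref{l:table} gives
\begin{equation}\label{e:aty}
\begin{aligned}
E_1(\y)&=E_1+\sigma E_3+(\tau-\sigma^2)E_5, \qquad& E_2(\y)&=E_2+\sigma E_4+3\tau E_6,\\
E_3(\y)&=E_3-\sigma E_5, & E_5(\y)&=E_5 .
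\end{aligned}
\end{equation}
Thus $\Phi_1\circ\Theta_1=M_\xi$ with
$$
\xi=\big(1,\ \sigma+\tfrac12,\ \sigma+\tfrac14,\ \tau+\tfrac\sigma2,\ \tau-\sigma^2-\tfrac\sigma4,\ \tfrac32\tau\big).
$$
By \eqref{e:dots}, $\Theta_1\circ\varphi_t=\varphi_t+\sigma\,\partial_t^2\varphi_t+\frac\tau3\,\partial_t^4\varphi_t$. So (b) gives $\Theta_1\circ\varphi_1=M_\eta$ with
$$
\eta=\big(1,\ \tfrac12+\sigma,\ \tfrac12+3\sigma,\ \tfrac18+\tfrac32\sigma+\tau,\ -\tfrac18-\tfrac52\sigma-5\tau,\ \tfrac1{16}+\tfrac{15}8\sigma+\tfrac{15}2\tau\big).
$$
Both vectors equal $\big(1,\frac38,\frac18,-\frac{13}{384},\frac{17}{384},\frac{11}{256}\big)$.

(d) Every iterate of $\Phi_h$ is one of the maps $M_\xi$, and $\deg E_i\le i+1$.
\end{proof}

\noindent\textbf{Example A.} The degree six in Theorem \ref{t:struct}(b) is attained. In $\R^{12}$ take $H=\sum p_if_i(q)$, with
$$
f=(1,\ q_1,\ q_2+q_1^2,\ q_1q_2,\ q_4-q_1q_3-q_2^2,\ q_5+q_2q_3+2q_1q_4).
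$$
Then $\dot q=f(q)$ and $\D^2H(X,X)=p^T\big(\D^2f(f,f)-2(\D f)^2f\big)$. We compute
\begin{align*}
\D f\,f&=(0,\ 1,\ 3q_1,\ q_2+q_1^2,\ -q_3-2q_1q_2-q_1^3,\ 3q_4+3q_1^2q_2),\\
(\D f)^2f&=(0,\ 0,\ 1,\ q_1,\ -q_2-2q_1^2,\ q_1^3+3q_1q_2)=\tfrac12\D^2f(f,f).
\end{align*}
So $H$ is unmodified. On the orbit through the origin, $q_6(t)=t^6/16$.

\section{Systems with one or two degrees of freedom}\label{s:r4}

Consider the following two types of Hamiltonians, where $F,a,b,g$ are arbitrary polynomials subject to $\deg H\le3$:
\begin{align}
H&=F(q_1,\dots,q_n),\tag{I}\label{I}\\
H&=a(q_2,\dots,q_n)\,q_1+b(q_2,\dots,q_n)\,p_1+g(q_2,\dots,q_n)\qquad(n\ge2).\tag{II}\label{II}
\end{align}
Hamiltonians of these shapes occur in the work of Moser \cite{Moser} on quadratic symplectic maps and of Koch and Lomel\'{\i} \cite{KoLo} on flows whose orbits are straight lines.

\begin{theorem}\label{t:r4}
Let $n\le2$. The following statements hold:
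\begin{enumerate}[(a)]
\item $H$ is conserved if and only if it is fibrewise quadratic.
\item $H$ is unmodified if and only if it has the form \eqref{I} or \eqref{II} in some linear symplectic coordinates.
\item If $H$ is unmodified, then $\Phi_h=\varphi_h$.
\end{enumerate}
\end{theorem}

Thus the $54$ families of \cite{MP25}, and any solution missing from that list, reduce to two normal forms. By (c), in all cases $\Phi_h$ is symplectic, has $X$ as a Lie symmetry, and preserves every first integral of $X$.

The proof uses two lemmas, which we will need again in Section \ref{s:r6}. The first is proved in the Appendix.

\begin{lemma}\label{l:key}
Let $n\le3$, and let $H$ be a conserved Hamiltonian of degree three whose field has no linear integral. Then $n=3$ and, in some linear symplectic coordinates,
\begin{equation}\label{e:exc}
H=a(y)q_1+b(y)p_1+\ell_2(y)p_2+\ell_3(y)p_3+g(y),\qquad y=(q_2,q_3).
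\end{equation}
Here $a$ and $b$ have linearly independent quadratic parts, and $\ell_2,\ell_3$ are linearly independent polynomials of degree at most one.
\end{lemma}

\begin{lemma}\label{l:one}
The following statements hold for every $n$:
\begin{enumerate}[(a)]
\item If $H$ is conserved and has index one, then $\deg H_c\le2$ in adapted coordinates.
\item If $H$ is unmodified and has index one, then $\deg H_c\le1$ in adapted coordinates.
\item If $H$ is unmodified and $\deg H\le2$, then $X$ has a linear integral.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The cubic part $C'$ of $H_c$ does not depend on $c$. By Theorem \ref{t:crit} and \eqref{e:red}, $C'(X_c(z))=0$ for all $(z,c)$. If $C'\ne0$, it is a product of complex linear forms in $(q_1,p_1)$, and one of them annihilates $X_c(z)$ identically. Its real or imaginary part is then a common linear integral, which is impossible.

(b) By (a) we can use \eqref{e:fq}. Each $H_c$ is unmodified, so $\D X_c$ is nilpotent and $Q_c$ has rank at most one. The mean of two non-proportional forms of rank one has rank two. Since $Q_c$ is affine in $c$, it follows that $Q_c=\gamma(c)\mu^2$ for a fixed nonzero linear form $\mu$. If $\gamma\not\equiv0$, then \eqref{e:fq2} shows that $\mu$ is a common linear integral. Hence $Q_c\equiv0$.

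(c) We may assume that $X(\x_0)\ne0$ for some $\x_0$. Let $e$ be the last nonzero vector among $E_1(\x_0),E_2(\x_0),E_3(\x_0)$. Then $Ae=0$ and $\omega(X(\x_0),e)=0$ by Lemma \ref{l:table}. Since $A$ is constant, $\partial_eH\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:r4}]
The conditions in (a) and (b) are sufficient by Theorem \ref{t:crit} and \eqref{e:fq2}. For the converses, let $k$ be the index of $H$. If $k=0$, then $H$ has the form \eqref{I}.

(a) If $k=1$, apply Lemma \ref{l:one}(a). If $k=2$, there is no linear integral, so $\deg H\le2$ by Lemma \ref{l:key}.

(b) By Lemmas \ref{l:key} and \ref{l:one}(c) we have $k<n$. The only case left is $k=1$, $n=2$, where Lemma \ref{l:one}(b) gives \eqref{II}.

(c) For \eqref{I} and \eqref{II}, with any $n$, the coordinates $c$ are constant on orbits, $z$ is affine in time, and the remaining momenta are at most quadratic in time. By Theorem \ref{t:struct}(b), $E_3=\dots=E_6=0$, so $\Phi_h=\varphi_h$.
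\end{proof}

\noindent\textbf{Example B.} The Hamiltonian $H=q_2(q_1^2+p_1^2)$ is fibrewise quadratic, so it is a first integral of all its KHK maps. It is not unmodified, because $\D^2H(X,X)=8q_2^3(q_1^2+p_1^2)$. Hence it belongs to none of the families in \cite{MP25}.

\medskip

\noindent\textbf{Example C.} The Hamiltonian
$$H=(-x+z+w+1)(-x^2+xz+xw+x+y+w),$$
with conjugate pairs $(x,y)$ and $(z,w)$, is studied in \cite[Example B]{MP25}. In the coordinates $q_1=x$, $p_1=y+w$, $q_2=z+w-x$, $p_2=w$ it becomes $(q_2+1)^2q_1+(q_2+1)p_1$, which has the form \eqref{II}.

\section{Systems with three degrees of freedom}\label{s:r6}

In $\R^6$ four further types appear. The first two are fibrewise quadratic:
\begin{align}
H&=\mu(q_1,q_2)\,(q_1+q_3q_2)+\alpha(q_3)(p_2-q_3p_1)+a(q_3)q_1+b(q_3)q_2+g(q_3),\tag{III}\label{III}\\
H&=q_2(q_1+q_3p_1)+a(q_3)q_2+\beta(q_3)p_2+g(q_3).\tag{IV}\label{IV}
\end{align}
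Here $\mu$ is a nonzero linear form, $\alpha$ and $\beta$ are nonzero polynomials, and $a,b,g$ are arbitrary polynomials, subject to $\deg H\le3$. The other two have no linear integral. With $y=(q_2,q_3)^T$ and $\deg g\le2$, they are
\begin{align}
H&=a(y)q_1+b(y)p_1+(p_2,p_3)Ly+g(y),\tag{V}\label{V}\\
H&=\gamma\big(q_1(q_2^2+q_3)+q_3^3\big)+p_1q_2q_3+p_2+q_2p_3+g(y).\tag{VI}\label{VI}
\end{align}
In \eqref{V}, $a$ and $b$ are linearly independent quadratic forms, and $L$ is an invertible matrix such that $a(Ly)b(y)=a(y)b(Ly)$. In \eqref{VI}, $\gamma$ is a nonzero constant.

\begin{theorem}\label{t:r6}
Let $n=3$. Up to affine symplectic changes of coordinates:
\begin{enumerate}[(a)]
\item The conserved Hamiltonians are the fibrewise quadratic ones and those of the forms \eqref{V} and \eqref{VI}.
\item The unmodified Hamiltonians are those of the forms \eqref{I}, \eqref{II}, \eqref{III} and \eqref{IV}.
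\end{enumerate}
\end{theorem}

We first settle the case left by Lemma \ref{l:key}.

\begin{lemma}\label{l:exc}
A Hamiltonian of the form \eqref{e:exc}, with $a,b,\ell_2,\ell_3$ as in Lemma \ref{l:key}, is conserved if and only if an affine symplectic change takes it to \eqref{V} or \eqref{VI}. It is never unmodified.
\end{lemma}

\begin{proof}
Let $\bar a,\bar b$ be the quadratic parts of $a,b$, and let $\bar g$ be the cubic part of $g$. Let $L$ be the linear part of $\ell=(\ell_2,\ell_3)$. Since $\dot q_1=b$, $\dot p_1=-a$ and $\dot y=\ell$, Theorem \ref{t:crit} says that $H$ is conserved if and only if
\begin{equation}\label{e:plane}
b\,\bar a(\ell)-a\,\bar b(\ell)+\bar g(\ell)=0 .
\end{equation}
Three kinds of symplectic changes keep the form \eqref{e:exc}:
\begin{itemize}
\item Cotangent lifts of affine changes of $y$. Under them $\ell$ transforms as a vector field.
\item Linear changes of $(q_1,p_1)$ with determinant one.
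\item Time-one maps of $q_1\mu(y)+p_1\nu(y)$, with $\mu,\nu$ linear forms. They fix $\ell$ and replace $(a,b)$ by $(a-\mu(\ell),b-\nu(\ell))$.
\end{itemize}

Suppose that $L$ is invertible. We can assume that $\ell=Ly$ and that $a,b$ have no linear terms. The part of degree two of \eqref{e:plane} says that $a(0)=b(0)=0$. The part of degree three says that $\bar g=0$, and the part of degree four is the condition on $L$ in \eqref{V}.

Suppose that $L$ is singular. Some combination of $\ell_2,\ell_3$ is a nonzero constant, so we can assume that $\ell_2=1$ and that $\ell_3$ is not constant. A further affine change gives either $\ell=(1,\kappa q_3)$ with $\kappa\ne0$, or $\ell=(1,q_2)$. Let $s$ be the variable absent from $\ell$. The polynomials $\bar a(\ell)$ and $\bar b(\ell)$ are linearly independent, so the coefficient of $s^2$ in \eqref{e:plane} shows that neither $a$ nor $b$ contains $s^2$.

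If $\ell=(1,\kappa q_3)$, we can thus take $a=q_2q_3+a_1q_2$ and $b=\gamma q_3^2+b_1q_2$, with $\gamma\neq0$. The coefficient of $q_2q_3^3$ in \eqref{e:plane} is then $-\gamma\kappa^2\ne0$, so there is no solution. If $\ell=(1,q_2)$, we can take $a=\gamma q_2^2+a_1q_3$ and $b=q_2q_3+b_1q_3$, with $\gamma\neq0$. Equation \eqref{e:plane} becomes
$$
(\gamma-a_1)q_2q_3+\gamma b_1q_3-\gamma q_2^3+\bar g(1,q_2)=0 .
$$
This means $a_1=\gamma$, $b_1=0$ and $\bar g=\gamma q_3^3$, which is \eqref{VI}.

For \eqref{V} we have $\dot y=Ly$, so $\D X$ is not nilpotent. For \eqref{VI}, the part of degree four of $\D^2H(X,X)$ is $-2\gamma q_2^4$. By Theorems \ref{t:struct}(a) and \ref{t:crit}(b), neither is unmodified.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:r6}]
We use adapted coordinates, and $k$ denotes the index.

(a) The listed Hamiltonians are conserved by Theorem \ref{t:crit}, \eqref{e:fq2} and Lemma \ref{l:exc}. Conversely, let $H$ be conserved. The case $k=0$ is trivial, and the case $k=1$ is Lemma \ref{l:one}(a). If $k=3$, then either $\deg H\le2$ or Lemmas \ref{l:key} and \ref{l:exc} apply.

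Let $k=2$, so that $c=q_3$. The cubic part $C'$ of $H_c$ does not depend on $c$. Suppose that $C'\ne0$. By \eqref{e:red} and Theorem \ref{t:r4}(a), each $H_c$ is fibrewise quadratic. Thus either a linear integral of $X_c$ divides $C'$, or $C'$ is a real binary cubic in two linear integrals of $X_c$. In both cases some real linear factor of $C'$ is an integral of $X_c$. There are at most three such factors up to scalars, so one of them is an integral for infinitely many $c$, and hence for all $c$. This is impossible. Therefore $\deg H_c\le2$.

(b) The forms \eqref{I} and \eqref{II} have $Q_c=0$. In \eqref{III} and \eqref{IV}, the factors $q_1+cq_2$ and $q_1+cp_1$ of $Q_c$ are, respectively, linear integrals of $X_c$. So all four are unmodified, by \eqref{e:fq2}.

Conversely, let $H$ be unmodified. The case $k=3$ is excluded by Lemmas \ref{l:key}, \ref{l:one}(c) and \ref{l:exc}. The case $k=0$ gives \eqref{I}, and $k=1$ gives \eqref{II} by Lemma \ref{l:one}(b). Let $k=2$. By the proof of (a), $H$ has the form \eqref{e:fq}, and $Q_c(X_c)=0$. By Theorem \ref{t:r4}(b), each $Q_c$ is a function of two Poisson commuting linear forms. In particular, its rank is at most two.

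\smallskip
\emph{The generic rank of $Q_c$ is two.} If $Q_c\equiv0$, then the three coefficients of $\nu_c$, as a polynomial in $c$, vanish at a common nonzero vector of $\R^4$. This gives a common linear integral. If the generic rank is one, the proof of Lemma \ref{l:one}(b) also gives one. Both are impossible.

\smallskip
\emph{Factorization.} We claim that
\begin{equation}\label{e:factor}
Q_c=\mu\,\lambda_c,\qquad \lambda_c=\lambda'+c\lambda'',
\end{equation}
for fixed linear forms $\mu,\lambda',\lambda''$, with $\lambda',\lambda''$ linearly independent. Let $Q,Q'$ be members of rank two for two different values of $c$. Every $Q_c$ is a linear combination of them, and all their linear combinations have rank at most two. Let $W,W'$ be the planes of linear forms on which they depend. Then $W\cap W'\ne0$, since otherwise $Q+Q'$ has rank four.

Suppose that $W\cap W'$ is a line, spanned by $\mu$. With $\mu,\xi,\eta$ independent, write
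$$
Q=a\mu^2+2b\mu\xi+d\xi^2,\qquad Q'=a'\mu^2+2b'\mu\eta+d'\eta^2 .
$$
The determinant of $sQ+tQ'$ in these three variables is
$$s^2t\,d'(ad-b^2)+st^2\,d(a'd'-b'^2).$$
It vanishes identically, so $d=d'=0$, and \eqref{e:factor} follows.

Suppose that $W=W'$. We can take $W=\langle q_1,q_2\rangle$. Then $\dot q_i=b_i(c)$ for $i=1,2$, and $Q_c(b_1(c),b_2(c))=0$. The polynomials $b_1,b_2$ are linearly independent, as there is no common linear integral. Put
$$\lambda_c=(b_2q_1-b_1q_2)/\gcd(b_1,b_2).$$
By Gauss's lemma, $\lambda_c$ divides $Q_c$ in $\R[c,q_1,q_2]$. The direction of $\lambda_c$ is not constant and $Q_c$ is affine in $c$, so \eqref{e:factor} holds again.

\smallskip
\emph{Normal forms.} The two factors of $Q_c$ commute, so $\{\mu,\lambda'\}=\{\mu,\lambda''\}=0$. We have $\mu(X_c)\lambda_c(X_c)=0$, and $\mu$ is not a common linear integral. Therefore
\begin{equation}\label{e:comm}
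\lambda_c(X_c)=\{\lambda_c,\nu_c\}=0 .
\end{equation}

If $\{\lambda',\lambda''\}=0$, take $\lambda'=q_1$ and $\lambda''=q_2$. Then $\mu\in\langle q_1,q_2\rangle$. By \eqref{e:comm}, the momenta enter $\nu_c$ through a term $\alpha(c)(p_2-cp_1)$. Here $\alpha\neq0$, since otherwise $q_1$ is a common linear integral. This is \eqref{III}.

If $\{\lambda',\lambda''\}\ne0$, we rescale $(q_3,p_3)$ so that this bracket is $1$, and take $\lambda'=q_1$, $\lambda''=p_1$ and $\mu=q_2$. By \eqref{e:comm},
$$
H=\big(q_2+\alpha_0+\alpha_1q_3\big)(q_1+q_3p_1)+a(q_3)q_2+\beta(q_3)p_2+g(q_3),
$$
with $\alpha_0,\alpha_1\in\R$. Here $\beta\ne0$, since otherwise $q_2$ is a common linear integral. Taking $q_2+\alpha_0+\alpha_1q_3$ and $p_3-\alpha_1p_2$ as the new $q_2$ and $p_3$, we obtain \eqref{IV}.
\end{proof}

\noindent\textbf{Example D.} A simple Hamiltonian of the form \eqref{V} is
$$H=q_1q_2^2+p_1q_3^2+q_2p_2+q_3p_3.$$
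Here $C(X)=q_3^2q_2^2-q_2^2q_3^2=0$, so $H$ is conserved. Its six partial derivatives are linearly independent, so it has no linear integral. Hence Theorem \ref{t:r4}(a) does not extend to $\R^6$.

\section{Lie symmetries and symplecticity of the maps}\label{s:sympl}

If a symplectic map preserves $H$, then it preserves $X_H$, which is therefore a Lie symmetry. The converse is investigated in \cite[Section 6]{MP25}, where it is proved for planar maps. For the KHK maps of unmodified Hamiltonians we can decide it in every dimension.

\begin{theorem}\label{t:sympl}
Let $H$ be unmodified and $h\ne0$. The following statements hold:
\begin{enumerate}[(a)]
\item $\Phi_h$ is the time-$h$ map of the field
$$Y_h=X-\frac{h^2}4E_3-\frac{h^4}8E_5,$$
which is the Hamiltonian field of $H$ for the polynomial symplectic form $\omega_h=(\Theta_h^{-1})^*\omega$. In particular, $\Phi_h$ preserves $\omega_h$ and has the Lie symmetry $Y_h$.
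\item $X$ is a Lie symmetry of $\Phi_h$ if and only if $E_4\equiv0$, that is, if and only if all the orbits of $X$ have degree at most three in time.
\item If $n\le3$, then $X$ is a Lie symmetry of $\Phi_h$ if and only if $\Phi_h$ is symplectic. Both properties fail precisely for the normal form \eqref{IV}.
\item For every $n\ge4$ there is an unmodified $H$ such that $X$ is a Lie symmetry of $\Phi_h$ and $\Phi_h$ is not symplectic.
\end{enumerate}
\end{theorem}

A preserved deformation of $\omega$ was noticed in \cite[Section 6]{MP25} for one example, and (a) shows that one always exists. By (c), every example in $\R^6$ for which $X$ is not a Lie symmetry, including those of \cite{MP25}, has the normal form \eqref{IV}.

\begin{proof}
(a) Take $h=1$, and let $\sigma,\tau,\y$ be as in \eqref{e:aty}. By \eqref{e:dots} and \eqref{e:aty},
$$
\D\Theta_1X=E_1+3\sigma E_3-5\tau E_5=E_1-\tfrac38E_3-\tfrac{55}{384}E_5=Y_1(\y).
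$$
By scaling, $Y_h$ is the push-forward of $X$ by $\Theta_h$. The assertions now follow from Theorem \ref{t:struct}(c).

(b) By \eqref{e:taylor} and Lemma \ref{l:table},
\begin{align*}
X\circ\Phi_h&=E_1+hE_2+\tfrac32h^2E_3+\tfrac12h^3E_4-\tfrac12h^4E_5+\tfrac18h^5E_6,\\
\D\Phi_h\,X&=E_1+hE_2+\tfrac32h^2E_3+\tfrac14h^3E_4 .
\end{align*}
The difference is $\frac{h^3}4\big(I-2hA+\frac{h^2}2A^2\big)E_4$. The matrix in parentheses is invertible, because $A$ is nilpotent.

(c) We use Theorems \ref{t:r4}(b) and \ref{t:r6}(b). For \eqref{I} and \eqref{II} we have seen that $\Phi_h=\varphi_h$. For the other two forms we compute $E_3=\frac12X\cdot X=X_C\circ X$.

For \eqref{III} we have $\dot q_1=-q_3\alpha$, $\dot q_2=\alpha$ and $\dot q_3=0$, so
$$E_3=-\alpha(q_3)^2\,\mu(-q_3,1)\,\partial_{p_3},\qquad E_4=\dot E_3=0.$$
Thus $\Phi_h=\varphi_h-\frac{h^3}4E_3$ is the map $\varphi_h$ followed by the addition of a function of $q_3$ to $p_3$. It is symplectic.

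For \eqref{IV} we have $\dot p_1=-q_2$, $\dot q_2=\beta$ and $\dot q_3=0$, so
$$E_3=\beta(q_3)q_2\,\partial_{p_3},\qquad E_4=\beta(q_3)^2\,\partial_{p_3}\ne0.$$
Hence $X$ is not a Lie symmetry, and so $\Phi_h$ is not symplectic.

(d) Take
$$H=q_2(q_1+q_3q_2)+q_4(p_2-q_3p_1).$$
We have $\dot q_1=-q_3q_4$, $\dot q_2=q_4$ and $\dot q_3=\dot q_4=0$, so $H$ is unmodified by \eqref{e:fq2}. Here $E_3=-q_4^2\,\partial_{p_3}$ and $E_4=0$, so $X$ is a Lie symmetry. The map $\Phi_h$ is $\varphi_h$ followed by $p_3\mapsto p_3+h^3q_4^2/4$. The latter pulls $\omega$ back to $\omega+\frac12h^3q_4\,dq_3\wedge dq_4$, so $\Phi_h$ is not symplectic.
\end{proof}

\section{Conclusions}

For each of the two notions of exact preservation, the obstruction of lowest order in the step size is the only one. When the Hamiltonian is unmodified, the KHK map is the exact flow written in other polynomial coordinates. Up to three degrees of freedom, both classes have been listed completely.

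We have not obtained normal forms for four or more degrees of freedom. Example A shows that new types occur, since all the orbits of \eqref{I}--\eqref{IV} have degree at most four in time. Two further questions remain: whether $H\circ\Phi_h=H$ for a single $h\ne0$ forces the same identity for all $h$, and what happens for non-constant Poisson structures.

\appendix
\section{Appendix}

We prove Lemma \ref{l:key}. The identity $C\circ X=0$ is an algebraic relation among the partial derivatives of $H$, so the Hessian determinant of $H$ vanishes. Steps 1 and 2 below recover, in the form that we need, part of the classical description of cubics with vanishing Hessian due to Perazzo \cite{Per}; see also Gondim and Russo \cite{GR}. Step 3 uses the fact that the relation is $C$ itself.

\begin{proof}[Proof of Lemma \ref{l:key}]
By hypothesis, $\partial_uH\not\equiv0$ for every $u\ne0$. Let $\mathcal I$ be the ideal of the polynomials $F$ such that $F(sX(\x))=0$ for all $s$ and $\x$. It is homogeneous and prime, it contains $C\neq0$, and it contains no nonzero linear form.

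Let $\mathcal N$ be the set of polynomial fields $Z$ with $AZ=0$ and $\omega(X,Z)=0$. Let $U$ be the span of all their values, put $d=\dim U$, and let $U^\perp$ be the $\omega$-orthogonal of $U$. For homogeneous $F\in\mathcal I$, the derivative of $F\circ X=0$ and Euler's identity give
\begin{equation}\label{e:XF}
X_F\circ X\in\mathcal N .
\end{equation}

\emph{Step 1: $H$ has degree at most one along $U$, and $d\le4$.}
Let $e=Z(\x_0)\ne0$ with $Z\in\mathcal N$. Let $r$ be the rank of $B_e$, and put $W=\R e+\im\D Z(\x_0)$. By Lemma \ref{l:ker}, $W\subseteq\ker B_e$ and $\im B_e\subseteq A(\x_0)W$. Since $A(\x_0)e=0$,
$$
r\le\dim W-1\le 2n-r-1,
$$
and so $r\le2$. By \eqref{e:forms} and \eqref{e:taylor},
\begin{equation}\label{e:polar}
\partial_eH(\x_0+u)=\tfrac12T(e,u,u)=\partial_eC(u).
\end{equation}
This quadratic form is nonzero, so its rank $r$ is one or two. Hence $\partial_eH=l_1l_2$, with $l_1,l_2$ non-constant complex affine functions.

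Let $Z'\in\mathcal N$, and consider the polynomials $\alpha_i=\D l_i(Z')$. The identities $\omega(AZ',e)=0$ and $\omega(Z'\cdot Z',e)=0$ read
$$\alpha_1l_2+\alpha_2l_1=0,\qquad \alpha_1\alpha_2=0.$$
Thus $\alpha_1=\alpha_2=0$. It follows that $\partial_u\partial_eH=0$ for all $u\in U$. The vectors $e$ span $U$, so $H$ has degree at most one along $U$.

Consequently, $u\mapsto\partial_uH$ embeds $U$ in the space of polynomials of degree at most two in $2n-d$ variables. Hence $d\le\binom{2n-d+2}{2}$, which forces $d\le4$.

\smallskip
\emph{Step 2: $\mathcal I=(G)$ for a form $G$ such that $\partial_uG=0$ if and only if $u\in U^\perp$.}
Let $u_1,\dots,u_d$ be a basis of $U$. Complete the forms $\eta_i=\omega(\,\cdot\,,u_i)$ to linear coordinates $(\eta,\theta)$, so that the directions $\partial_{\theta_j}$ span $U^\perp$. Since $\partial_uF=\omega(X_F,u)$, property \eqref{e:XF} shows that $\mathcal I$ is stable under the $\partial_{\theta_j}$. By Taylor's formula, the coefficients of any $F\in\mathcal I$, as a polynomial in $\theta$, belong to $\mathcal I$. So $\mathcal I$ is generated by forms in $\eta$, that is, by the homogeneous relations among the polynomials $\eta_i(X)=\partial_{u_i}H$.

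Let $\Sigma\subset\mathbb{CP}^{d-1}$ be the closure of the image of $[\partial_{u_1}H:\dots:\partial_{u_d}H]$. It is irreducible, it is a proper subvariety because $\mathcal I\ne0$, and it lies in no hyperplane. Hence $d\in\{3,4\}$ and $\dim\Sigma\ge1$. If $\Sigma$ is a curve, then the image of a general line is dense in it. On a line the $\partial_{u_i}H$ span a space of dimension at most three, so in this case $d=3$. Therefore $\Sigma$ is always a hypersurface, and $\mathcal I=(G)$, where $G$ is an irreducible factor of $C$ of degree two or three.

It follows that the map $(s,\x)\mapsto sX(\x)$ has generic rank $2n-1$. So, for generic $\x$, the space $\R X(\x)+\im A(\x)$ is a hyperplane. Its $\omega$-orthogonal is spanned by $X_G(X(\x))$, and it contains $Z(\x)$ for all $Z\in\mathcal N$. Hence $U$ is spanned by the values of $X_G\circ X$. Thus $u\in U^\perp$ if and only if $\partial_uG\in(G)$, that is, if and only if $\partial_uG=0$.

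\smallskip
\emph{Step 3: $U$ is coisotropic of dimension four.}
Let $\rho=\dim(U\cap U^\perp)$, which is also the codimension of $U+U^\perp$. Since $G$ divides $C$, it has degree at most one along $U$. So, for $u\in U$, the form $\partial_uG$ is constant along $U+U^\perp$. By Step 2, the map $u\mapsto\partial_uG$ embeds $U/(U\cap U^\perp)$ in the space of forms of degree $\deg G-1\in\{1,2\}$ in $\rho$ variables. Hence
$$
d-\rho\le\rho(\rho+1)/2 .
$$
As $d\ge3$, this gives $\rho\ge2$. Moreover, $d-\rho$ is even and $\rho\le2n-d$. Therefore $n=3$, and $(d,\rho)$ is $(3,3)$ or $(4,2)$.

If $(d,\rho)=(3,3)$, then $U=U^\perp$, and $G$ is constant along $U$. Let $e$ be as in Step 1. If $\deg G=3$, then $\partial_eC=0$. If $\deg G=2$, then $\partial_eC$ is a constant multiple of $G$, which has rank three. Both contradict the fact that the form \eqref{e:polar} has rank one or two.

So $(d,\rho)=(4,2)$ and $U^\perp\subsetneq U$. Then $G$ has degree exactly one along $U$, and $C/G$ is constant along $U$. For $u\in U$, the form $\partial_uC=(C/G)\,\partial_uG$ thus vanishes if and only if $u\in U^\perp$.

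Choose symplectic coordinates with $U=\{q_2=q_3=0\}$, so that $U^\perp=\langle\partial_{p_2},\partial_{p_3}\rangle$. By Step 1, $H$ has the form \eqref{e:exc}. By the previous paragraph, $\ell_2$ and $\ell_3$ have degree at most one, and the quadratic parts of $a$ and $b$ are independent. Finally, $\ell_2$ and $\ell_3$ are independent because there is no linear integral.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BV} M.P. Bellon, C.-M. Viallet. Algebraic entropy. \emph{Comm. Math. Phys.} 204 (1999), 425--437.

\bibitem{CMOQ} E. Celledoni, R.I. McLachlan, B. Owren, G.R.W. Quispel. Geometric properties of Kahan's method. \emph{J. Phys. A} 46 (2013), 025201.

\bibitem{GS26} N. Gie{\ss}ing, Yu.B. Suris. Conserved quantities of discretizations by polarization. \emph{Open Commun. Nonlinear Math. Phys.} (2026); arXiv:2606.29263.

\bibitem{GR} R. Gondim, F. Russo. On cubic hypersurfaces with vanishing hessian. \emph{J. Pure Appl. Algebra} 219 (2015), 779--806.

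\bibitem{GN} P. Gordan, M. Noether. \"Uber die algebraischen Formen, deren Hesse'sche Determinante identisch verschwindet. \emph{Math. Ann.} 10 (1876), 547--568.

\bibitem{HLW} E. Hairer, C. Lubich, G. Wanner. \emph{Geometric Numerical Integration}, 2nd ed. Springer, 2006.

\bibitem{HK00} R. Hirota, K. Kimura. Discretization of the Euler top. \emph{J. Phys. Soc. Japan} 69 (2000), 627--630.

\bibitem{KL97} W. Kahan, R.-C. Li. Unconventional schemes for a class of ordinary differential equations, with applications to the Korteweg--de Vries equation. \emph{J. Comput. Phys.} 134 (1997), 316--331.

\bibitem{KoLo} H. Koch, H.E. Lomel\'{\i}. On Hamiltonian flows whose orbits are straight lines. \emph{Discrete Contin. Dyn. Syst.} 34 (2014); arXiv:1304.3377.

\bibitem{MP25} V. Ma\~nosa, C. Pantazi. Kahan--Hirota--Kimura maps preserving original cubic Hamiltonians. \emph{Math. Comput. Simulation} 238 (2025), 240--254; arXiv:2405.01321.

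\bibitem{MP26} V. Ma\~nosa, C. Pantazi. Dynamics of Kahan--Hirota--Kimura maps with rational invariant fibrations. arXiv:2603.23382 (2026).

\bibitem{Moser} J. Moser. On quadratic symplectic mappings. \emph{Math. Z.} 216 (1994), 417--430.

\bibitem{Per} U. Perazzo. Sulle variet\`a cubiche la cui hessiana svanisce identicamente. \emph{Giorn. Mat. Battaglini} 38 (1900), 337--354.

\bibitem{PPS11} M. Petrera, A. Pfadler, Yu.B. Suris. On integrability of Hirota--Kimura type discretizations. \emph{Regul. Chaotic Dyn.} 16 (2011), 245--289.

\end{thebibliography}

\end{document}
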